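\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\wh}{\widehat}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\title{Law of large numbers for superdiffusions:\\ the strong law and the optimal spatial scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Engl\"ander proved a weak Law of Large Numbers for the local mass of supercritical superdiffusions, without assuming ergodicity. We show that in his setting the convergence is almost sure, and that convergence in $L^2$ needs no assumption on the spatial spread.

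We then determine exactly how far the test function may concentrate. Let $m_t$ be the expected local mass. The law holds in probability for time-dependent probability densities on a compact set if and only if they give vanishing mass to sets of capacity $O(1/m_t)$. It holds almost surely, and uniformly over the balls of radius at least $r_t$ in a compact region, if and only if $m_tr_t^{d-2}/\log(1/r_t)\to\infty$ when $d\ge3$, and if and only if $m_t/\log^2(1/r_t)\to\infty$ when $d=2$. For $d=1$ it is uniform over all Borel subsets of a compact set.
\end{abstract}

\noindent{\it MSC 2020 subject classifications}. 60J68, 60J60, 60F15.\\
{\it Key words and phrases}. Superdiffusion, super-Brownian motion, Strong Law of Large Numbers, capacity, shrinking balls, uniform convergence.

\section{Introduction and statement of results}
\subsection{Basic notions}
Let $D\subseteq\R^d$ be a domain and let
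$$L=\tfrac12\nabla\cdot a\nabla+b\cdot\nabla,\qquad \A=L+\beta .$$
The entries of $a$ and $b$ belong to $C^{1,\eta}(D)$, and $a$ is symmetric and positive definite. The functions $\alpha>0$ and $\beta$ belong to $C^\eta(D)$, and $\beta$ is bounded above. The $(L,\beta,\alpha;D)$-\emph{superdiffusion} \cite{EP99} is the continuous Markov process $X$, with values in the finite measures on $D$, for which
\begin{equation}\label{loglap}
\E^\mu e^{-\la X_t,\psi\ra}=e^{-\la\mu,w_t\ra},\qquad \partial_tw=\A w-\alpha w^2,\quad w_0=\psi .
\end{equation}
Here $\psi\ge0$ is bounded and continuous, $w$ is the minimal nonnegative solution, and $\la\nu,f\ra=\int f\,d\nu$.

We fix an initial measure $\mu\ne0$ of compact support and omit it from $\PP$ and $\E$. The augmented filtration of $X$ is $(\F_t)$. Let $P_t$ be the semigroup of $\A$ on $D$, let $\lambda=\lambda_c$ be the generalized principal eigenvalue (see the Appendix), and put $S_t=e^{-\lambda t}P_t$. We write $C_c^+$ for the nonnegative, nonzero, continuous functions with compact support in $D$.

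\subsection{Law of Large Numbers vs.\ singularity}
Fix $f_0\in C_c^+$ and define
$$m_t=\E\la X_t,f_0\ra,\qquad R_t(f)=\frac{\la X_t,f\ra}{\E\la X_t,f\ra},\qquad R_t(x,r)=R_t(1_{B(x,r)}).$$

\begin{definition}\rm
The process satisfies (LLN), with limit $W$, if $\lambda>0$, $m_{t+1}=O(m_t)$, and $R_t(f)\to W$ in $L^1$ for every $f\in C_c^+$. It satisfies (SLLN) if the convergence is also almost sure.
\end{definition}

Under (LLN) we have $\E W=1$, and the order of magnitude of $m_t$ does not depend on $f_0$ (Lemma \ref{basic}).

Such a law says that $X_t$ resembles $W$ times its mean measure. This cannot be true on every scale: for $d\ge2$ super-Brownian motion is singular, whereas its mean has a continuous density. We will locate the scale at which the resemblance ends.

\subsection{Motivation}
The weak law in the ergodic (product-critical) case is due to Engl\"ander and Winter \cite{EW06}. Our starting point is its non-ergodic counterpart.

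\begin{proposition}[\cite{En09}, Theorem 1]\label{eng}
Suppose that {\rm(A.1)--(A.3)} below hold, and also that $\log s_t=O(\log t)$, $(\log s_t)'\to0$ and $s_{t+\wh z_t}/s_{\wh z_t}\to1$. Then, for every $f\in C_c^+$, $R_t(f)$ converges in probability to $\lim_{t\to\infty}e^{-\lambda t}\la X_t,h\ra/\la\mu,h\ra$.
\end{proposition}

Strong laws have since been proved for classes of ergodic superprocesses \cite{CRW08,EKW15}. Outside the ergodic case, Wang \cite{Wa10} and Kouritzin and Ren \cite{KR14} used Fourier analysis to treat super-Brownian and super-stable processes with constant coefficients; see also L\^e \cite{Le17}. Jonckheere and Saglietti \cite{JS17} proved $L^2$ laws for non-ergodic particle systems whose rescaled means converge and are uniformly bounded. These results concern a fixed test function.

Shrinking balls were considered by \"Oz \cite{Oz19}, who obtained large deviation rates for the mass of branching Brownian motion in them. Capacity is known to govern the hitting probabilities of super-Brownian motion \cite{Pe90,DD99}. We show that it also governs the Law of Large Numbers.

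\subsection{Main results}
\begin{assumption}\rm\
\begin{enumerate}
\item[(A.1)] $\lambda>0$.
\item[(A.2)] There are positive numbers $s_t$, a positive $h\in C^{2,\eta}(D)$ with $\sup_D\alpha h<\infty$, and a locally finite measure $\pi\neq0$ such that
$$s_t\la\nu,S_tf\ra\to\la\nu,h\ra\la\pi,f\ra\qquad(t\to\infty)$$
for all $f\in C_c^+$ and all measures $\nu$ with $\la\nu,h\ra<\infty$.
\item[(A.3)] There are positive functions $z$ and $\wh z$, the latter continuous, such that $\wh z_t\to\infty$, $\log\wh z_t=o(t)$, $\PP(X_t(|x|>z_t)>0)\to0$, and
$$\sup_{|x|\le z_t}\Big|\frac{s_{\wh z_t}S_{\wh z_t}f(x)}{h(x)}-\la\pi,f\ra\Big|\to0\qquad(f\in C_c^+).$$
\end{enumerate}
\end{assumption}

These conditions are taken from \cite{En09}, with two points made explicit. The proof there needs $\pi\ne0$. It also needs the times $t+\wh z_t$ to cover a half-line, and we ensure this by taking $\wh z$ continuous.

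\begin{theorem}[Strong Law of Large Numbers]\label{strong}
Under {\rm(A.1)} and {\rm(A.2)}, $W_t=e^{-\lambda t}\la X_t,h\ra/\la\mu,h\ra$ is an $L^2$-bounded martingale, and {\rm(LLN)} holds with $W=\lim W_t$ and with convergence in $L^2$. If {\rm(A.3)} holds too, then {\rm(SLLN)} holds.
\end{theorem}

In particular the limit always has mean one. In \cite{En09} this required conservativeness or the compact support property.

The next two theorems are our principal results. They apply under (A.1) and (A.2), and more generally whenever (LLN) holds, with no further condition on the coefficients. Let $\|\zeta\|_{H^1}^2=\int_{\R^d}(|\nabla\zeta|^2+\zeta^2)$ and
$$\Cp(E)=\inf\{\|\zeta\|_{H^1}^2:\ \zeta\ge1\text{ a.e.\ on an open set containing }E\}.$$

\begin{theorem}[All admissible test functions]\label{cap}
Assume {\rm(LLN)}. Let $f_t$, $t\ge1$, be probability densities vanishing outside a compact set $K\subset D$. The following are equivalent.
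\begin{enumerate}
\item[\rm(i)] $R_t(f_t)\to W$ in probability.
\item[\rm(ii)] $R_t(f_t)\to W$ in $L^1$.
\item[\rm(iii)] $\int_{E_t}f_t\to0$ for all Borel sets $E_t$ with $\Cp(E_t)=O(1/m_t)$.
\end{enumerate}
\end{theorem}

For $0<r\le1$ put
$$\ell(r)=\log(e/r),\qquad \gamma(r)=\begin{cases}1,&d=1,\\ \ell(r),&d=2,\\ r^{2-d},&d\ge3.\end{cases}$$
Let $f_{x,r}$ be the uniform density on $B(x,r)$. Classically, $\Cp(B(x,r))\asymp1/\gamma(r)$ and $\|f_{x,r}\|_{H^{-1}}^2\asymp\gamma(r)$. Moreover,
\begin{equation}\label{dual}
\textstyle\int_Ef\le\|f\|_{H^{-1}}\Cp(E)^{1/2}\qquad(f\ge0).
\end{equation}
For balls within $K$, Theorem \ref{cap} therefore says that
\begin{equation}\label{weakball}
R_t(x,r_t)\to W\text{ in probability}\iff m_t/\gamma(r_t)\to\infty .
\end{equation}
Uniform convergence and almost sure convergence each cost exactly one more logarithm.

\begin{theorem}[Uniform law at the optimal scale]\label{unif}
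Assume {\rm(LLN)}. Let $K\subset D$ be compact with nonempty interior, and let $0<r_t\le r_0\le1/2$, where $3r_0<\operatorname{dist}(K,\partial D)$.
\begin{enumerate}
\item[\rm(a)] Let $d\ge2$ and suppose that
\begin{equation}\label{thr}
\frac{m_t}{\gamma(r_t)\ell(r_t)}\to\infty .
\end{equation}
Then $\sup_{x\in K}\sup_{r_t\le r\le r_0}|R_t(x,r)-W|\to0$ in probability. Under {\rm(SLLN)} this holds almost surely.
\item[\rm(b)] Let $d\ge2$ and suppose that \eqref{thr} fails. Then $\sup_{x\in K}|R_t(x,r_t)-W|$ does not tend to $0$ in probability. If also $r_t$ is nonincreasing, then there is no $x\in K$ for which $R_t(x,r_t)\to W$ almost surely.
\item[\rm(c)] Let $d=1$. Then $\sup_E|R_t(1_E)-W|\to0$ in probability, where $E$ runs over the Borel subsets of $K$ of positive Lebesgue measure. Under {\rm(SLLN)} this holds almost surely.
\end{enumerate}
\end{theorem}

The extra logarithm has the same origin as the one in the Erd\H{o}s--R\'enyi law \cite{ER70}. We do not decide whether (A.3) can be omitted from the almost sure part of Theorem \ref{strong}, and we do not treat test functions that leave every compact set.

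\subsection{Outline}
Section \ref{Ex} contains examples. Section \ref{Dec} introduces the main tool, which splits $X_t$ locally into a continuous density and a martingale term. The theorems are proved in Section \ref{Pr}. The standard facts (F1)--(F5) used along the way are stated in the Appendix. Positive constants $c,C$ may change from line to line and never depend on $t$.

\section{Examples}\label{Ex}
\begin{example}[supercritical super-Brownian motion]\rm
Let $D=\R^d$ and $L=\frac12\Delta$, with $\beta>0$ constant and $\alpha$ bounded. Then (A.1) and (A.2) hold with $\lambda=\beta$, $h=1$, $s_t=(2\pi t)^{d/2}$ and Lebesgue measure as the limit measure. The uniform convergence in (A.3) holds with $z_t=t$ and $\wh z_t=t^3$. The support condition in (A.3) is used only to derive \eqref{spread} below, which here is a Gaussian tail bound. So (SLLN) holds, and $m_t\asymp t^{-d/2}e^{\beta t}$. For nonincreasing $r_t$, the necessary and sufficient conditions for $R_t(x,r_t)\to W$ are as follows.
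$$\begin{array}{c|c|c}
&\text{in probability}&\text{almost surely}\\ \hline
d=2&\log(1/r_t)\ll t^{-1}e^{\beta t}&\log(1/r_t)\ll t^{-1/2}e^{\beta t/2}\\
d\ge3&r_t^{d-2}\gg t^{d/2}e^{-\beta t}&r_t^{d-2}\gg t^{1+d/2}e^{-\beta t}
\end{array}$$
Between the two thresholds the weak law holds and the strong law fails.\hfill$\diamond$
\end{example}

\begin{example}[thin sets]\rm
Assume (LLN) with $d=3$, and let $f_t$ be the uniform density on the $r_t$-neighbourhood of a compact set, where $r_t\to0$. For a sphere, $\|f_t\|_{H^{-1}}$ is bounded. By \eqref{dual} the weak law then holds however fast $r_t$ decreases. For a segment, the neighbourhood has capacity of order $1/\ell(r_t)$, and $\|f_t\|^2_{H^{-1}}\asymp\ell(r_t)$. The weak law then holds if and only if $\ell(r_t)=o(m_t)$. Thus no criterion in terms of volume is possible.\hfill$\diamond$
\end{example}

\begin{example}[the ergodic case]\rm
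Let $\lambda>0$ and let $\A-\lambda$ be product-critical, with ground state $h$ and with $\alpha h$ bounded, as in \cite{EW06}. By ergodicity of the $h$-transformed diffusion, (A.2) holds with $s_t=1$. Theorems \ref{cap} and \ref{unif} apply with $m_t\asymp e^{\lambda t}$. Every strong law in this setting, such as those of \cite{EKW15}, therefore holds uniformly down to the scale \eqref{thr}.\hfill$\diamond$
\end{example}

\section{The local decomposition of superdiffusions}\label{Dec}
In this section we assume (LLN). Let $K_0\subset D$ be a finite union of closed cubes, and let $U$ be open with $K_0\subset U\subset\subset D$. Extend the coefficients of $\A$ from $\overline U$ to $\R^d$, and let $q(\sigma,y,z)$ be the resulting heat kernel, as in (F5). Choose $\chi\in C_c^\infty([0,1)\times U)$ with $0\le\chi\le1$ and $\chi=1$ near $\{0\}\times K_0$. For $z\in K_0$ put
$$g(\sigma,y,z)=\chi(\sigma,y)q(\sigma,y,z),\qquad k=(\A_y-\partial_\sigma)g=q\,(L\chi-\partial_\sigma\chi)+a\nabla\chi\cdot\nabla_yq .$$
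The derivatives of $\chi$ vanish near the singularity of $q$. Hence $k$ is bounded and uniformly continuous. Write $g_\sigma f(y)=\int g(\sigma,y,z)f(z)\,dz$ and $g_0f=f$, and define $k_\sigma f$ in the same way.

Let $f$ be a bounded Borel function vanishing outside $K_0$, and let $\tau\ge2$. For $\tau-1\le v\le\tau$,
\begin{equation}\label{dec}
Y^\tau_v(f):=\la X_v,g_{\tau-v}f\ra=\int_{\tau-1}^v\la X_u,k_{\tau-u}f\ra\,du+N_v^\tau(f).
\end{equation}
Here $N^\tau_\cdot(f)$ is a continuous martingale, taken to be zero before $\tau-1$ and constant after $\tau$. The covariations are
\begin{equation}\label{br}
[N^\tau(f),N^{\tau'}(f')]_v=2\int_0^{v\wedge\tau\wedge\tau'}\la X_u,\alpha\,(g_{\tau-u}f)(g_{\tau'-u}f')\ra\,du .
\end{equation}
For smooth $f$ these formulas are (F2). They extend by bounded a.e.\ approximation, because the mean measure of $X_t$ has a continuous density, which we call $\bar\vr_t$. Taking $v=\tau$ gives
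\begin{equation}\label{dec2}
\la X_\tau,f\ra=\int f\vr_\tau+N^\tau_\tau(f),\qquad \vr_\tau(z):=\int_0^1\la X_{\tau-\sigma},k(\sigma,\cdot,z)\ra\,d\sigma .
\end{equation}
In particular $\E\vr_\tau=\bar\vr_\tau$ on $K_0$. For a probability density $f$ we obtain
\begin{equation}\label{key}
(R_\tau(f)-W)\int f\bar\vr_\tau=N^\tau_\tau(f)+\int f\,(\vr_\tau-W\bar\vr_\tau).
\end{equation}
Put $X_t^*=\sup_{|u-t|\le3}X_u(U)$.

\begin{lemma}\label{basic}
As $t\to\infty$, the following hold.
\begin{enumerate}
\item[\rm(i)] $\bar\vr_u\asymp m_t$, uniformly on compact subsets of $D$ and in $|u-t|\le3$.
\item[\rm(ii)] $m_t^{-1}\sup_{|u-t|\le1}\sup_{K_0}|\vr_u-W\bar\vr_u|\to0$ in $L^1$.
\item[\rm(iii)] $X_t^*/m_t\le CW+o(1)$, with an error tending to $0$ in probability.
\end{enumerate}
Under {\rm(SLLN)}, {\rm(ii)} and {\rm(iii)} hold almost surely.
\end{lemma}

\noindent{\it Proof.} (i) Harnack's inequality (F3) gives $cm_{t-4}\le\bar\vr_u\le Cm_{t+4}$. Now use $m_{t+1}=O(m_t)$.

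(ii) For each $\phi\in C_c(D)$ we have $\la X_v,\phi\ra-W\E\la X_v,\phi\ra=o(m_v)$, in $L^1$ or almost surely as the case may be. The functions $k(\sigma,\cdot,z)$ are supported in $U$ and form a totally bounded set for the uniform norm. Approximation by a finite net makes the estimate uniform over this set. Integrate it over $v\in[t-2,t+1]$.

(iii) Let $\phi\in C_c^\infty(D)$ and $t-3\le v\le v'\le t+3$. By (F2), (i) and Doob's inequality,
\begin{equation}\label{osc}
\sup_{v\le u\le v'}|\la X_u-X_v,\phi\ra|\le\int_v^{v'}\la X_u,|\A\phi|\ra\,du+M^*,\qquad \E(M^*)^2\le Cm_t .
\end{equation}
Take $\phi\ge1_U$ and apply (LLN) to $\phi$ and $|\A\phi|$. Under (SLLN) it suffices to use $X_u(U)\le\la X_u,\phi\ra$.\qed

\medskip
The martingale term is concentrated because it controls its own quadratic variation. For large $t$ and $\Lambda\ge1$ let
\begin{equation}\label{stop}
T=\inf\{u\ge t-3:\ X_u(U)>\Lambda m_t\}.
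\end{equation}

\begin{lemma}\label{conc}
Let $0<r\le1$, and let $f$ be a probability density on $K_0$ with $f\le|B(0,r)|^{-1}$. For $|\tau-t|\le2$ and $y>0$,
$$\PP\Big(\sup_{v\le T}|N_v^\tau(f)|\ge ym_t\Big)\le2\exp\Big(-\frac{c\,y^2m_t}{(\Lambda+y)\gamma(r)}\Big),$$
where $c$ does not depend on $f,r,\tau,y$ or $\Lambda$.
\end{lemma}

\noindent{\it Proof.} By (F5), $\|g_\sigma f\|_\infty\le C\min(r^{-d},\sigma^{-d/2})$, and so $\int_0^1\|g_\sigma f\|_\infty d\sigma\le C\gamma(r)$. Stop $N=N^\tau(f)$ at $T$ or when $|N|$ reaches $ym_t$, whichever comes first. Until then \eqref{dec} gives $Y_v^\tau(f)\le(\|k\|_\infty\Lambda+y)m_t$. By \eqref{br},
$$d[N]_v\le C\|g_{\tau-v}f\|_\infty Y_v^\tau(f)\,dv .$$
So the stopped martingale has quadratic variation at most $C(\Lambda+y)m_t\gamma(r)$. A continuous martingale started at $0$, with quadratic variation at most $V$, reaches absolute value $x$ with probability at most $2e^{-x^2/(2V)}$. The claim follows.\qed

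\section{Proofs}\label{Pr}
\subsection{Proof of Theorem \ref{strong}}
Rescale $h$ and $\pi$ so that $\la\mu,h\ra=1$.

\medskip\noindent\emph{Step 1: consequences of} (A.2). Choose $f_1\in C_c^+$ and $x_1$ with $\la\pi,f_1\ra>0$ and $f_1(x_1)>0$. We may replace $s_t$ by the asymptotically equivalent function $h(x_1)\la\pi,f_1\ra/S_tf_1(x_1)$. Then $s$ is positive and continuous on $[0,\infty)$, and $\log s_t=o(t)$ by (F4).

Fix $x\in D$ and $u>0$, and let $\nu=\delta_xS_u$. By (A.2),
$$s_t\la\nu,S_tf_1\ra\sim\frac{s_t}{s_{t+u}}\,h(x)\la\pi,f_1\ra .$$
Since $\log s_t=o(t)$, we have $\liminf s_t/s_{t+u}\le1$. Fatou's lemma gives $\la\nu,h\ra\le h(x)$. Thus (A.2) applies to $\nu$, and shows that $s_t/s_{t+u}\to S_uh(x)/h(x)$. Using $\log s_t=o(t)$ again, this limit must be $1$. Therefore
$$S_uh=h,\qquad s_{t+u}/s_t\to1 .$$
Each $f\in C_c^+$ satisfies $S_1f\ge cf_1$, and so $\la\pi,f\ra>0$. It follows that $m_{t+1}/m_t\to e^\lambda$.

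The convergence $s_{t+u}/s_t\to1$ is locally uniform in $u$, by the uniform convergence theorem for slowly varying functions \cite[Theorem 1.2.1]{BGT87}. Hence $s_t\le Ce^{\lambda u/4}s_{t-u}$ for $0\le u\le t$.

Each function $s_tS_tf/h$ is bounded, and so defines a bounded functional on the space of finite signed measures. By (A.2) and the continuity of $s$, this family of functionals is pointwise bounded. The Banach--Steinhaus theorem gives $s_tS_tf\le Ch$ for all $t\ge0$. Consequently
\begin{equation}\label{dom}
s_tS_{t-u}f\le Ce^{\lambda u/4}h\qquad(0\le u\le t).
\end{equation}

\noindent\emph{Step 2: convergence in $L^2$.} As $S_uh=h$, the process $W_t$ is a martingale. By (F1) its variance is at most $2\|\alpha h\|_\infty/\lambda$. Put $Z_t=s_te^{-\lambda t}\la X_t,f\ra$. The mean of $Z_t-\la\pi,f\ra W_t$ tends to $0$, and its variance is
$$2\int_0^te^{-\lambda u}\big\la\mu,S_u\big[\alpha\,(s_tS_{t-u}f-\la\pi,f\ra h)^2\big]\big\ra\,du .$$
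For fixed $u$ the function in square brackets tends to $0$ pointwise. By \eqref{dom} it is at most $Ce^{\lambda u/2}h$. Dominated convergence gives $Z_t\to\la\pi,f\ra W$ in $L^2$, which proves the first assertion. (Given \eqref{dom}, this is the superprocess form of the second moment argument of \cite{JS17}.)

\medskip\noindent\emph{Step 3: the spread condition improves itself.} Assume (A.3) and let $h_t=h1_{\{|x|>z_t\}}$. Although (A.3) contains no rate, we claim that for large $t$,
\begin{equation}\label{spread}
\ve_t:=\la\mu,S_{t/2}h_t\ra\le e^{-ct}.
\end{equation}
Put $n=t/2+1$. Let $\psi\in C_c^+$ with $\psi\le h_t$, and let $w$ solve \eqref{loglap} with initial value $e^{-\lambda n}\psi$. Then $w_\sigma\le e^{-\lambda(n-\sigma)}h$, so $\int_0^n\|\alpha w_\sigma\|_\infty d\sigma\le\|\alpha h\|_\infty/\lambda$. Comparison with the linear equation, followed by (F3), gives
$$w_n\ge e^{-\|\alpha h\|_\infty/\lambda}S_n\psi\ge c\,\la\mu,S_{t/2}\psi\ra f_0 .$$
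By the Markov property, $\PP(X_t(|x|>z_t)=0)\le\E e^{-\la X_{t-n},w_n\ra}$. Letting $\psi\uparrow h_t$, we get
$$\PP(X_t(|x|>z_t)=0)\le\E\exp\big(-c\,\ve_t\,m_{t-n}R_{t-n}(f_0)\big).$$
The left side tends to $1$, while $R_{t-n}(f_0)\to W$ and $\PP(W>0)>0$. Hence $\ve_tm_{t-n}\to0$, and \eqref{spread} follows from (F4).

\medskip\noindent\emph{Step 4: almost sure convergence.} We use the conditioning scheme of Asmussen and Hering \cite{AH76}; compare \cite{EHK10}. Let $\tau_j=j^{1/3}$. For large $j$, continuity of $\wh z$ provides $t=t_j\ge1$ with $t/2+\wh z_t=\tau_j$. Then $t_j\to\infty$ and $\log j=o(t_j)$. So $\sum_je^{-ct_j}<\infty$ for every $c>0$. Put
$$\xi_j=e^{-\lambda t/2}\la X_{t/2},s_{\wh z_t}S_{\wh z_t}f\ra .$$
By (A.3) and \eqref{dom},
$$|\xi_j-\la\pi,f\ra W_{t/2}|\le o(1)W_{t/2}+Ce^{-\lambda t/2}\la X_{t/2},h_t\ra ,$$
where $o(1)$ is deterministic. The last term has mean $C\ve_{t_j}$, which is summable. Thus $\xi_j\to\la\pi,f\ra W$ almost surely and in $L^1$. It follows that
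$$\E[R_{\tau_j}(f)\mid\F_{t_j/2}]=\xi_j/\E\xi_j\to W\quad\text{almost surely.}$$
On the other hand, (F1) and \eqref{dom} give
$$\E\big(Z_{\tau_j}-\E[Z_{\tau_j}\mid\F_{t_j/2}]\big)^2\le C\int_{t_j/2}^\infty e^{-\lambda u/2}du,$$
which is summable too. As $\E Z_{\tau_j}\to\la\pi,f\ra>0$, we conclude that $R_{\tau_j}(f)\to W$ almost surely.

If $f$ is smooth, then \eqref{osc} and Step 2 give
$$m_{\tau_j}^{-2}\,\E\sup_{\tau_j\le u\le\tau_{j+1}}\la X_u-X_{\tau_j},f\ra^2\le Cj^{-4/3}+C/m_{\tau_j},$$
which is summable by (F4). So both $\la X_u,f\ra$ and its mean vary by $o(m_{\tau_j})$ on $[\tau_j,\tau_{j+1}]$, and $R_u(f)\to W$ almost surely. For general $f\in C_c^+$, approximate uniformly by smooth nonnegative functions supported in a fixed compact set.\qed

\subsection{Proof of Theorem \ref{cap}}
The variables $R_t(f_t)$ and $W$ are nonnegative with mean one, so (i) and (ii) are equivalent by Scheff\'e's lemma. Let $K_0$ contain a neighbourhood of $K$, and write $m=m_t$. By Lemma \ref{basic}(i), none of the statements is affected if $f_t$ is replaced by a density on $K_0$ at $L^1$-distance $o(1)$. We may thus assume that $f_t$ is smooth. By \eqref{key} and Lemma \ref{basic}, (ii) is equivalent to $\E|N^t_t(f_t)|=o(m)$.

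\medskip\noindent\emph{Proof that} (iii) \emph{implies} (ii). Let $G=(1-\Delta)^{-1}$ on $\R^d$, fix $\ve>0$, and put
$$E_t=\{Gf_t>\ve m\},\qquad\zeta=\min\{1,Gf_t/(\ve m)\}.$$
The set $E_t$ is open, and
$$\Cp(E_t)\le\|\zeta\|_{H^1}^2\le\frac{(\zeta,Gf_t)_{H^1}}{\ve m}=\frac1{\ve m}\int\zeta f_t\le\frac1{\ve m}.$$
So $\int_{E_t}f_t\to0$. By \eqref{dec2} and Lemma \ref{basic}(i), $\E|N_t^t(f_t1_{E_t})|\le Cm\int_{E_t}f_t=o(m)$.

For $f=f_t1_{E_t^c}$ we use \eqref{br}, the Gaussian upper bound in (F5), and Plancherel's theorem:
$$\E N_t^t(f)^2\le Cm\int_0^1\|g_\sigma f\|_2^2\,d\sigma\le Cm\int f\,Gf\le Cm\int f\,Gf_t\le C\ve m^2 .$$
Hence $\limsup\E|N^t_t(f_t)|/m\le C\sqrt\ve$. Since $\ve$ is arbitrary, (ii) follows.

\medskip\noindent\emph{Proof that} (ii) \emph{implies} (iii). Let $w$ solve \eqref{loglap} with $\psi=f_t/\E\la X_t,f_t\ra$. By (ii) and martingale convergence, the following limits hold in $L^1$:
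\begin{align*}
\la X_{t-2},P_2\psi\ra&=\E[R_t(f_t)\mid\F_{t-2}]\to W,\\
e^{-\la X_{t-2},w_2\ra}&=\E[e^{-R_t(f_t)}\mid\F_{t-2}]\to e^{-W}.
\end{align*}
Thus $\la X_{t-2},P_2\psi-w_2\ra\to0$ in probability. Let $\|\cdot\|$ be the norm of $L^2((0,1)\times U)$. By (F1) and the positivity of the kernel of $P_t$,
$$P_2\psi-w_2=\int_0^2P_{2-\sigma}(\alpha w_\sigma^2)\,d\sigma\ge c\|w\|^2f_0 .$$
Since $\PP(W>0)>0$, it follows that $\delta_t^2:=m\|w\|^2\to0$.

We finish with a duality argument of the kind introduced by Baras and Pierre \cite{BP84}. Let $\zeta\in H^1(\R^d)$ with $0\le\zeta\le1$, and put $\Phi(\sigma,\cdot)=\chi(\sigma,\cdot)e^{\sigma\Delta}\zeta$. Plancherel's theorem gives $\int_0^1\|e^{\sigma\Delta}\zeta\|_{H^2}^2d\sigma\le C\|\zeta\|_{H^1}^2$. So $\|(\partial_\sigma+\A^*)\Phi\|\le C\|\zeta\|_{H^1}$, where $\A^*$ is the formal adjoint. Multiply the equation for $w$ by $\Phi$ and integrate by parts:
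$$\int\psi\zeta=-\iint w\,(\partial_\sigma+\A^*)\Phi+\iint\alpha w^2\Phi\le C\|w\|\,\|\zeta\|_{H^1}+C\|w\|^2 .$$
Now $f_t\le Cm\psi$, and truncation to $[0,1]$ does not increase the $H^1$-norm. Therefore every Borel set $E$ satisfies
$$\int_Ef_t\le C\delta_t\,(m\Cp(E))^{1/2}+C\delta_t^2 .$$
This proves (iii).\qed

\subsection{Proof of Theorem \ref{unif}}
Let $K_0$ contain the $2r_0$-neighbourhood of $K$. If $d=1$, let it also contain a neighbourhood of a compact interval $J$ whose interior contains $K$. Write $m=m_t$.

For $d\ge2$, $A\ge1$ and large $t$, define $r(A,t)$ as the solution $r$ of
$$m=A\,\gamma(r)\ell(r).$$
It increases with $A$ and tends to $0$ as $t\to\infty$. Let $\mathcal E(A,t)$ be the family of balls $B(x,r)$ with $x\in K$ and $r(A,t)\le r\le r_0$. For $d=1$ let $\mathcal E(A,t)$ be the family of all Borel subsets of $K$ of positive measure.

\begin{lemma}\label{net}
Given $\Lambda\ge1$ and $\ve>0$, let $A$ and then $t$ be large enough. On $\{X_t^*\le\Lambda m\}$, apart from an event of probability at most $t^{-2}$,
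$$\Big|X_u(E)-\int_E\vr_u\Big|\le\ve m|E|\qquad\text{for all }|u-t|\le1,\ E\in\mathcal E(A,t).$$
\end{lemma}

\noindent{\it Proof for $d\ge2$.} Fix $0<\delta<1/10$ and a smooth $\varphi$ with $1_{B(0,1)}\le\varphi\le1_{B(0,1+\delta)}$. Consider the scales $\rho=(1+\delta)^{-j}$ in $[r(A,t)/2,1]$. At scale $\rho$ take the functions $\varphi((\cdot-y)/\rho)$, $y\in(\delta\rho/d)\mathbb Z^d$, that are supported in $K_0$. The indicator of each $E\in\mathcal E(A,t)$ lies between two of these functions, whose integrals are $(1+O(\delta))|E|$. Also $|\vr_u|\le C\Lambda m$ on $\{X_t^*\le\Lambda m\}$. If $\delta$ is small, it therefore suffices to prove
\begin{equation}\label{netgoal}
\Big|\la X_u,f\ra-\int f\vr_u\Big|\le2\delta m\qquad(|u-t|\le1)
\end{equation}
for each of these functions, normalized to a probability density $f$.

At scale $\rho$ use the times $\tau\in(\rho^{d+2}/t)\mathbb Z$ with $|\tau-t|\le2$. This gives at most $C_\delta t\rho^{-2d-2}$ pairs $(f,\tau)$. By the definition of $r(A,t)$ we have $m/\gamma(\rho)\ge cA\ell(\rho)$. For large $t$ we also have $m/\gamma(\rho)\ge cA\log t$: this follows from the preceding bound if $\rho\le1/t$, and from (F4) otherwise. By Lemma \ref{conc},
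$$\PP\Big(\sup_{v\le T}|N_v^\tau(f)|\ge\delta m\Big)\le2(\rho/t)^{c\delta^2A/\Lambda}.$$
Take $A$ so large that the exponent is at least $2d+4$. The sum over all scales and pairs is then at most $t^{-2}$ for large $t$.

Suppose that none of these events occurs and that $X_t^*\le\Lambda m$, so that $T\ge t+3$. Given $u$ and $f$, let $\tau$ be the first grid time with $\tau\ge u$. Since $\|\A f\|_\infty\le C_\delta\rho^{-d-2}$, we have $\|g_{\tau-u}f-f\|_\infty\le C_\delta/t$. So $Y_u^\tau(f)=\la X_u,f\ra+o(m)$. By uniform continuity of $k$, the integral in \eqref{dec} with $v=u$ equals $\int f\vr_u+o(m)$. Both errors are uniform in $f$ and $u$, and \eqref{netgoal} follows.

\medskip\noindent{\it Proof for $d=1$.} Let $f_x$, $x\in J$, be the translates of a smooth probability density supported in $[-\rho,\rho]$, where $\rho$ is small. The constants below do not depend on $\rho$. For $|\tau-t|\le1$ put $\phi_u=1_{\{u\le\tau\}}g_{\tau-u}f_x$ and $N=N^\tau(f_x)$. Define $\phi',N'$ in the same way from $(\tau',x')$, and suppose that $\vartheta=|x-x'|+|\tau-\tau'|^{1/2}\le1$. By (F5),
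$$\int\|\phi_u-\phi_u'\|_\infty du\le C\vartheta+C\int_{\vartheta^2}^1(\vartheta\sigma^{-1}+\vartheta^2\sigma^{-3/2})\,d\sigma\le C\vartheta^{1/2}.$$
Hence, with $T$ as in \eqref{stop},
$$[N-N']_T\le C\vartheta^{1/2}\sup_{u\le T}\la X_u,\phi_u+\phi'_u\ra .$$
By \eqref{dec} and Lemma \ref{conc}, this supremum divided by $m$ has bounded moments of all orders. The Burkholder--Davis--Gundy inequality gives
$$\E|N_T-N_T'|^{24}\le Cm^{12}\,|(\tau,x)-(\tau',x')|^3,$$
and likewise $\E|N_T|^{24}\le Cm^{12}$. On $\{X_t^*\le\Lambda m\}$ we have $N_T=\la X_\tau,f_x\ra-\int f_x\vr_\tau$, which is continuous in $(\tau,x)$. Kolmogorov's criterion in two parameters now yields
$$\PP\Big(X_t^*\le\Lambda m,\ \sup_{\tau,x}\Big|\la X_\tau,f_x\ra-\int f_x\vr_\tau\Big|>\ve m\Big)\le C_{\ve,\Lambda}\,m^{-12}\le t^{-2}.$$
By Fatou's lemma, on $\{X_t^*\le\Lambda m\}$ and outside an event of probability at most $t^{-2}$, the supremum is at most $\ve m$ along some sequence $\rho\to0$. Then each signed measure $X_\tau-\vr_\tau\,dx$ has a density bounded by $\ve m$ in the interior of $J$.\qed

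\medskip\noindent\emph{Proof of} (a) \emph{and} (c). Fix $w<\infty$ and take $\Lambda=Cw+1$, with $C$ from Lemma \ref{basic}(iii). Lemmas \ref{basic} and \ref{net} show that for every $\ve>0$ and all large $A$,
\begin{equation}\label{quant}
\PP\Big(W\le w,\ \sup_{|u-t|\le1}\ \sup_{E\in\mathcal E(A,t)}|R_u(1_E)-W|>\ve\Big)\to0 .
\end{equation}
Under (SLLN), the same lemmas and the Borel--Cantelli lemma show that almost surely this event occurs for only finitely many integers $t$. If $d\ge2$ and \eqref{thr} holds, then for every $A$ we have $r_u\ge r(A,t)$ when $t$ is large and $|u-t|\le1$. Letting $\ve\downarrow0$ and $w\uparrow\infty$ proves (a) and (c).

\medskip\noindent\emph{Proof of} (b). We change the measure so as to lower the mass near one of many space-time points, and show that the average of the densities is bounded in $L^2$. This device is classical in minimax testing \cite{IS03}.

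\medskip\noindent\emph{Step 1: a regular event.} Since \eqref{thr} fails, there is a sequence $t\to\infty$ along which $r_t\le r(A,t)$ for all large $A$. We work along this sequence. Choose $0<w_1<w_2$, neither an atom of $W$, with $\PP(w_1<W<w_2)>0$. The event
$$G_t=\{w_1<R_{t-1}(f_0)<w_2\}\in\F_{t-1}$$
differs from $\{w_1<W<w_2\}$ by an event of probability $o(1)$.

Apply \eqref{quant}, with $w=w_2$ and $\ve=w_1/2$, to a compact neighbourhood $K'\subset D$ of $\overline U$ and a radius $r_0'$ admissible for $K'$. Fix a suitably large $A$ and write $r=r(A,t)$. For some constant $C_1$, the event $\Omega_t$ that
$$C_1^{-1}m\rho^d\le X_u(B(y,\rho))\le C_1m\rho^d\qquad(|u-t|\le1,\ y\in K',\ r\le\rho\le r_0')$$
then satisfies $\PP(G_t\setminus\Omega_t)\to0$.

\medskip\noindent\emph{Step 2: the points.} Let $n=\lfloor c_0/r\rfloor$, where $c_0\in(0,1)$ is small, and let $1\le i\le n$. For the first assertion of (b), take an interior point $x$ of $K$ and put $(\tau_i,x_i)=(t,x+ire_1)$, so that $x_i\in K$. For the second, take the given $x$ and put $(\tau_i,x_i)=(t+(ir)^2,x)$. In both cases $\rho_i:=r_{\tau_i}\le r$, and
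$$|x_i-x_j|^2+|\tau_i-\tau_j|+r^2\ge r_{ij}^2,\qquad r_{ij}:=r\max(1,|i-j|).$$
Suppose that the assertion is false. Then $\max_i|R_{\tau_i}(x_i,\rho_i)-W|\to0$ in probability. By \eqref{key} and Lemma \ref{basic},
\begin{equation}\label{contra}
\max_i|N^{\tau_i}_{\tau_i}(f_{x_i,\rho_i})|=o(m)\quad\text{in probability.}
\end{equation}
Let $N_i$ and $N_i'$ be the martingales $N^{\tau_i}(f_{x_i,r})$ and $N^{\tau_i}(f_{x_i,\rho_i})$, stopped at
$$T'=\inf\Big\{u\ge t-1:\ \sup_{y\in K'}X_u(B(y,r))>C_1mr^d\Big\}.$$
They vanish at time $t-1$. On $\Omega_t$ the stopping has no effect.

\medskip\noindent\emph{Step 3: covariations.} For $t-1\le u<T'$ and $\psi\ge0$ vanishing outside $U$, averaging over balls of radius $r$ gives
$$\la X_u,\psi\ra\le Cm\int\sup_{B(y,r)}\psi\;dy .$$
Let $\mathsf p_\sigma$ be the centred Gaussian density of variance $\sigma$. By (F5), $\sup_{B(y,r)}g_\sigma f_{x,r}\le C\mathsf p_{C(\sigma+r^2)}(y-x)$. Insert these bounds in \eqref{br}. The semigroup property of $\mathsf p$ and the inequality $\mathsf p_\sigma(y)\le C(\sigma+|y|^2)^{-d/2}$ give
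\begin{equation}\label{up}
[N_i,N_j]_\infty\le Cm\int_0^1(\sigma+r_{ij}^2)^{-d/2}d\sigma\le C_2m\gamma(r_{ij}).
\end{equation}
Let $\sigma_0>0$ be a small constant. For $r^2\le\sigma\le\sigma_0$, both $g_\sigma f_{x_i,r}$ and $g_\sigma f_{x_i,\rho_i}$ are at least $c\sigma^{-d/2}$ on $B(x_i,\sqrt\sigma)$, again by (F5). Hence on $\Omega_t$,
\begin{equation}\label{low}
[N_i,N_i']_\infty\ge c\int_{r^2}^{\sigma_0}\sigma^{-d}X_{\tau_i-\sigma}(B(x_i,\sqrt\sigma))\,d\sigma\ge c_1m\gamma(r).
\end{equation}

\noindent\emph{Step 4: the change of measure.} Define $\theta>0$ by $\theta^2C_2m\gamma(r)=\ell(r)/2$. Then $\theta\gamma(r)=(2C_2A)^{-1/2}$. By \eqref{up},
$$F_i=\exp\big(-\theta N_i-\tfrac12\theta^2[N_i]\big)$$
is a martingale, and it equals $1$ at time $t-1$. The function $\ell/\gamma$ is nondecreasing on $(0,1]$, so \eqref{up} also gives
$$\E\,F_i(\infty)F_j(\infty)\le\exp\Big(\frac{\ell(r)\gamma(r_{ij})}{2\gamma(r)}\Big)\le\Big(\frac e{r_{ij}}\Big)^{1/2}.$$
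The average $\bar F=n^{-1}\sum_iF_i(\infty)$ therefore satisfies
\begin{equation}\label{Fbar}
\E\bar F^2\le C(nr)^{-1/2}\le C,\qquad\E[\bar F;G_t]=\PP(G_t).
\end{equation}

For $t-1\le u<T'$ we have $X_u(U)\le Cm$. Since $Y\ge0$ in \eqref{dec}, there is a constant $C_3$ with $N_i'\ge-C_3m$ at all times. Thus
$$H_i=C_3m+N_i'+\theta[N_i,N_i']$$
is nonnegative. By It\^o's formula $F_iH_i$ is a local martingale, and hence a supermartingale. So
$$\E[F_i(\infty)H_i(\infty);G_t]\le C_3m\,\PP(G_t).$$
Put $c_2=\frac12c_1(2C_2A)^{-1/2}$. By \eqref{contra} and \eqref{low}, there are events $\Omega'_t\subset G_t$ with $\PP(G_t\setminus\Omega_t')\to0$ on which $H_i(\infty)\ge(C_3+c_2)m$ for every $i$. Average over $i$, and use \eqref{Fbar} with the Cauchy--Schwarz inequality:
$$C_3\PP(G_t)\ge(C_3+c_2)\,\E[\bar F;\Omega_t']\ge(C_3+c_2)\big(\PP(G_t)-o(1)\big).$$
This is impossible, because $\PP(G_t)$ has a positive limit.\qed

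\section{Appendix}
\subsection{Moments and the martingale problem}
For the following facts see \cite{EP99} and \cite[Chapter II]{Pe02}. Unbounded coefficients are handled by monotone approximation from bounded subdomains.

\smallskip\noindent(F1) For Borel $f\ge0$,
$$\E\la X_t,f\ra=\la\mu,P_tf\ra,\qquad\operatorname{Var}\la X_t,f\ra=2\int_0^t\la\mu,P_u[\alpha(P_{t-u}f)^2]\ra\,du,$$
the latter provided the mean is finite. The same formulas hold for signed $f$ if the right sides are finite for $|f|$. The solution of \eqref{loglap} satisfies $w_t+\int_0^tP_{t-\sigma}(\alpha w_\sigma^2)\,d\sigma=P_t\psi$.

\smallskip\noindent(F2) If $\phi\in C^{1,2}$ has its spatial support in a compact subset of $D$, then
$$\la X_t,\phi_t\ra-\int_0^t\la X_u,(\partial_u+\A)\phi_u\ra\,du$$
is a continuous square-integrable martingale with quadratic variation $2\int_0^t\la X_u,\alpha\phi_u^2\ra\,du$.

\subsection{The linear equation}
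(F3) The kernel of $P_t$ is continuous and strictly positive, and $\partial_t\bar\vr_t=\A^*\bar\vr_t$. Let $v\ge0$ solve $\partial_tv=\A v$ or $\partial_tv=\A^*v$ on $(0,\infty)\times D$, and let $K\subset D$ be compact. Harnack's inequality \cite{Ar68} gives $\sup_Kv_t\le C_K\inf_Kv_{t'}$ for $t\ge1$ and $1\le t'-t\le10$.

\smallskip\noindent(F4) The generalized principal eigenvalue $\lambda$ is the least number for which $\A u=\lambda u$ has a positive solution on $D$. It is also the increasing limit of the principal Dirichlet eigenvalues along a smooth exhaustion of $D$ \cite[Chapter 4]{Pi95}. Let $f\in C_c^+$. Bounding $f$ above by a multiple of $u$, and $P_1f$ below by multiples of the Dirichlet eigenfunctions, gives $P_tf=e^{\lambda t+o(t)}$ locally uniformly. In particular $m_t=e^{\lambda t+o(t)}$.

\smallskip\noindent(F5) If $U\subset\subset D$, the coefficients of $\A$ extend from $\overline U$ to $\R^d$ with the same regularity, so that the operator is uniformly elliptic and equals $\frac12\Delta$ outside a compact set. For $0<\sigma\le1$ its heat kernel $q$ and the derivatives below are continuous, and
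$$q+\sqrt\sigma\,(|\nabla_yq|+|\nabla_zq|)+\sigma|\partial_\sigma q|\le C\sigma^{-d/2}e^{-c|y-z|^2/\sigma}.$$
Moreover $q\ge c\sigma^{-d/2}$ when $|y-z|\le2\sqrt\sigma$. The upper bounds follow from \cite[Section IV.13]{LSU68}, applied to the operator and to its adjoint. The lower bound is in \cite{Ar68}.

\end{document}
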